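\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the sharp interface limit of the Ising game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feldman, Kim and Palmer showed that the cost of the \emph{Ising game} $\Gamma$-converges to an anisotropic space-time perimeter, plus the costs of an initial and a terminal layer. We give a short, self-contained proof. The lower bound follows from one rearrangement inequality, applied to the distribution of the spin under a test function. The recovery sequence is found by averaging over the level sets of a smooth function. No blow-up, patching estimate or polyhedral approximation is needed.

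The argument also shows that the surface tension is convex and is computed by planar traveling waves, as those authors conjectured. It gives explicit formulas for the layer costs and removes the size restrictions on the data.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the sharp interface limit of the \emph{Ising game}, a mean-field game introduced by Feldman, Kim and Palmer \cite{FKP}. We first recall the problem and the methods that have been used on it. The result is summarized in Section~\ref{s.outline} and stated in full in Theorem~\ref{t.main}.

\subsection{Motivation}

In the Ising game, agents on a torus pay to control the rates at which their spins flip, and are rewarded for agreeing with agents at distance of order $\lambda$. When the reward is large enough there are two optimal stationary values $\pm\ms$ of the mean spin. As $\lambda\to0$, space-time separates into two phases, and the remaining cost concentrates on the interface between them and on the initial and final times.

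The cost is an Allen--Cahn energy that is local in time and nonlocal in space. This makes competitors awkward to cut and paste. A jump in time has infinite cost, while in the spatial directions a field of finite cost need not have traces. Our aim is to avoid cutting along any surface other than a time slice.

\subsection{Macroscopic limit}

Sharp interface limits were established by Modica \cite{Mo1} for local energies and by Alberti and Bellettini \cite{AB2} for nonlocal ones; see \cite{Ca} for singular kernels. The proof in \cite{FKP} follows the plan of \cite{AB2}. It develops a notion of trace at scale $\lambda$ and estimates for patching and periodizing competitors. These feed into the blow-up method of Fonseca and M\"uller \cite{FM} for the lower bound, and into an induction over polyhedral regions for the upper bound.

Our starting point is a different paper of Alberti and Bellettini \cite{AB1}. They found that the nonlocal energy of an increasing profile is a convex function of the inverse profile. Alberti \cite{Al} then used increasing rearrangement to obtain one-dimensional optimal profiles. The convexity was reinterpreted as displacement convexity in \cite{CCELM}, and convexity properties of the nonlocal surface tension are studied in \cite{BBP}. Closest in spirit to our lower bound is the work of Davoli and Tasso \cite{DT} on nonlocal energies with moving wells. They replace blow-up by an asymptotic calibration built from \cite{AB1}, and keep the polyhedral reduction for the upper bound.

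We borrow three further ideas. The decomposition of the cost in Proposition~\ref{p.decomp} is due to \cite{FKP}, and we reprove it. The layers are estimated by Modica's method \cite{Mo1,Mo2}. Selecting a level set by averaging is familiar from functionals that obey a generalized coarea formula \cite{Vi,CGL}.

\subsection{Main result, outline, and open questions}\label{s.outline}

The cost $\C^\lambda$ and the terms of its limit are defined in Section~\ref{s.game}.

\begin{theorem}
For any initial spin $s_0:\T^d\to[-1,1]$ and terminal cost $g\in L^1(\T^d)$, the costs $\C^\lambda$ are equicoercive and $\Gamma$-converge in $L^1$ to
\[
\bar V(s_0,g,\bar s)=\int_{\T^d}V^{init}\big(s_0(z),\bar s(0,z)\big)\,dz+\int_{\T^d}V^{end}\big(\bar s(T,z),g(z)\big)\,dz+\int_\Sigma\bar L(\nu)\,d\mathcal H^d .
\]
Here $\bar s\in BV((0,T)\times\T^d;\{\pm\ms\})$ has jump set $\Sigma$ with normal $\nu$. The surface tension $\bar L$ is the infimum of the energy of planar traveling waves, and its $1$-homogeneous extension is convex.
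\end{theorem}

The convergence statement is the main theorem of \cite{FKP}, where the data are subject to size restrictions. The last sentence settles the conjecture in \cite[Section 3.4]{FKP}, with no further hypothesis on the kernel, and shows that $\bar L$ is continuous. We do not use any result of \cite{FKP} or of the other papers above.

The proof has three steps.
\begin{itemize}
\item Given a field and a test function $\varphi\ge0$, we take the increasing profile whose values are distributed like those of the field under $\lambda^{-1}\varphi\,dy$. Up to a small error, this profile has less energy than the field, in the direction $\int\varphi\,\nu\,d\mathcal H^d$. This gives the interior lower bound and also solves the cell problem.
\item We place a profile across each level set of a smooth approximation of $\bar s$. The energy averaged over the level is computed by a linear change of variables, so some level gives a recovery sequence.
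\item The lower bound forces this sequence to have the correct values near the initial and final times. The layers can then be attached separately at each point of the torus.
\end{itemize}
We do not address the uniqueness of optimal profiles, or the smoothness and strict convexity of the surface tension.

\section{The Ising game and its macroscopic energy}\label{s.game}

Let $\beta,T>0$ and let $J:\R^d\to[0,\infty)$. As in \cite{FKP}, we assume
\begin{enumerate}[label=(A\arabic*)]
\item $\hat J:=\int J(h)\,dh<\infty$,
\item $\int|h|J(h)\,dh<\infty$,
\item $\beta\hat J>1$.
\end{enumerate}
Put $\Omega=(0,T)\times\T^d$, and extend functions on $\T^d$ periodically. We write $y=(\tau,z)$, and $y+h=(\tau,z+h)$ for $h\in\R^d$. A vector $N\in\R^{1+d}$ has components $(N_t,N_x)$. The symbol $\|\cdot\|$ denotes the norm of $L^1(\T^d)$, and $u(\tau)$ stands for $u(\tau,\cdot)$.

\subsection{Problem statement}

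We use macroscopic variables throughout. A \emph{field} is a function $s\in W^{1,1}((0,T);L^1(\T^d))$ with values in $[-1,1]$. A field and measurable rates $a_\pm\ge0$ form an \emph{admissible pair} if
\[
\lambda\,\partial_\tau s=a_-\frac{1-s}2-a_+\frac{1+s}2\quad\text{a.e. in }\Omega,\qquad s(0)=s_0 .
\]
The cost of the pair is
\[
\C^\lambda(s,a_\pm)=\frac1\lambda\int_\Omega\Big[L(s,a_\pm)-\frac12\,s\,(J^\lambda*s)-\Lambda\Big]dy+\int_{\T^d}g\,s(T)\,dz .
\]
Here $J^\lambda=\lambda^{-d}J(\cdot/\lambda)$, the convolution acts in space, $\Lambda=-\frac{\hat J}2-\frac1{2\beta^2\hat J}$, and
\[
L(S,a_\pm)=\frac1\beta\sum_\pm a_\pm(\log a_\pm-1)\frac{1\pm S}2 .
\]

\subsection{The double-well form of the cost}

Let $\kappa=(\beta\hat J)^{-1}$, $\ms=\sqrt{1-\kappa^2}$ and $\rho=\rho(S)=\sqrt{1-S^2}$. Define
\begin{align*}
\W(S)&=\tfrac{\hat J}2(\rho-\kappa)^2,&
\Phi(S)&=(1+S)\log(1+S)+(1-S)\log(1-S),\\
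K^*(S,P)&=\tfrac\rho\beta(\cosh\beta P-1),&
K(S,V)&=\sup_{P\in\R}\{PV-K^*(S,P)\}.
\end{align*}
The potential $\W$ vanishes exactly at $\pm\ms$, and $\W(S)\ge c(|S|-\ms)^2$ for some $c>0$. The kinetic energy $K$ is nonnegative and even in $V$, with $K(S,0)=0$. For $|S|<1$ the supremum is attained where $\rho\sinh\beta P=V$, so $K$ is smooth there. Since $K^*\ge\beta\rho P^2/2$, we have
\begin{equation}\label{e.Kbound}
K(S,V)\le\frac{V^2}{2\beta\rho}.
\end{equation}
The energy density is
\[
e^\lambda[u](y)=\frac1\lambda\Big[\W(u(y))+K\big(u(y),\lambda\partial_\tau u(y)\big)+\frac14\int_{\R^d}J(h)\big(u(y+\lambda h)-u(y)\big)^2dh\Big].
\]
We write $\G^\lambda(u;\tau_1,\tau_2)$ for its integral over $(\tau_1,\tau_2)\times\T^d$, and $\G^\lambda(u)=\G^\lambda(u;0,T)$.

\begin{proposition}\label{p.decomp}
Every admissible pair satisfies
\begin{equation}\label{e.decomp}
\C^\lambda(s,a_\pm)\ge\G^\lambda(s)+\int_{\T^d}\Big[g\,s(T)+\frac{\Phi(s(T))-\Phi(s_0)}{2\beta}\Big]dz .
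\end{equation}
Conversely, let $s$ be a field with $s(0)=s_0$, $\G^\lambda(s)<\infty$ and $|s|<1$ a.e. Then there are positive rates for which the pair is admissible and equality holds.
\end{proposition}

See Section~\ref{s.proofs} for the proof.

\begin{remark}
In \cite{FKP} the kinetic term is written $\frac1{2\beta}\Psi$, and its normalization is fixed by the equality case of \eqref{e.decomp}. Explicitly, $K(S,V)=\beta^{-1}\int_0^V(V-Z)(Z^2+\rho^2)^{-1/2}dZ$. The constant in front of this integral is misprinted in the arXiv version of \cite{FKP}. Also, replacing $h$ by $-h$ in $e^\lambda$ does not change its integral over a period cell.
\end{remark}

\subsection{Macroscopic energy}

We recall the cell problems of \cite{FKP}. All competitors $s$ belong to $C^1(\R^{1+d};(-1,1))$ and are periodic with respect to a $d$-dimensional cube $\square$. The infima run over $s$, $\square$ and $R>0$.

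For a unit vector $\nu\in\R^{1+d}$, with $\square\subset\nu^\perp$, set
\[
\bar L(\nu)=\inf\Big\{\frac1{|\square|}\int_{\square+\R\nu}e^1[s]\,dy\ :\ s=\pm\ms\text{ where }\pm y\cdot\nu\ge R\Big\}.
\]
For $|S|<1$, $\bar S\in\{\pm\ms\}$ and $g\in\R$, with $\square\subset\R^d$, set
\begin{align*}
V^{init}(S,\bar S)&=\inf\Big\{\frac1{|\square|}\int_{(0,\infty)\times\square}e^1[s]\,dy\ :\ s(0)=S,\ s=\bar S\text{ for }\tau\ge R\Big\}-\frac{\Phi(S)}{2\beta},\\
V^{end}(\bar S,g)&=\inf\Big\{\frac1{|\square|}\int_{(-\infty,0)\times\square}e^1[s]\,dy+\frac1{|\square|}\int_\square\Big[g\,s(0)+\frac{\Phi(s(0))}{2\beta}\Big]dz\ :\\
&\hspace{8.5cm} s=\bar S\text{ for }\tau\le-R\Big\}.
\end{align*}

These quantities reduce to one dimension. A \emph{profile} is a nondecreasing Lipschitz function $q$ on $\R$ that equals $\pm\ms$ near $\pm\infty$. For $N\in\R^{1+d}$ let
\[
\E(q,N)=\int_\R\Big[\W(q)+K(q,N_tq')+\frac14\int_{\R^d}J(h)\big(q(r+h\cdot N_x)-q(r)\big)^2dh\Big]dr
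\]
and $\sigma(N)=\inf_q\E(q,N)$. Finally, let
\[
\Theta(S)=\int_0^Sp(a)\,da,\qquad p(S)=\frac1\beta\Big|\log\frac{\rho(S)}\kappa\Big| .
\]
The function $\Theta$ is odd, continuous and strictly increasing on $[-1,1]$.

\begin{theorem}\label{t.cell}
We have $\bar L(\nu)=\sigma(\nu)$ for every unit vector $\nu$, and
\begin{align}
V^{init}(S,\bar S)&=|\Theta(S)-\Theta(\bar S)|-\frac{\Phi(S)}{2\beta},\label{e.init}\\
V^{end}(\bar S,g)&=\min_{|S|\le1}\Big\{|\Theta(S)-\Theta(\bar S)|+gS+\frac{\Phi(S)}{2\beta}\Big\}.\label{e.end}
\end{align}
\end{theorem}

This is proved in Section~\ref{s.rearr}. We take \eqref{e.init} as the definition of $V^{init}$ when $|S|=1$.

The next two lemmas contain all that we need about the one-dimensional problems.

\begin{lemma}[Layers]\label{l.layer}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $u:[t_1,t_2]\to[-1,1]$ is absolutely continuous, then
\[
\int_{t_1}^{t_2}[\W(u)+K(u,\dot u)]\,dt\ge|\Theta(u(t_2))-\Theta(u(t_1))| .
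\]
Consequently every field $u$ satisfies
\begin{equation}\label{e.time}
\|\Theta(u(\tau_2))-\Theta(u(\tau_1))\|\le\G^\lambda(u;\tau_1,\tau_2).
\end{equation}
\item For each $\eps>0$ there are $R>0$ and a Lipschitz function $\gamma(t;S,S')$ on $[0,R]\times[-1,1]^2$ with the following properties. The path $t\mapsto\gamma(t;S,S')$ starts at $S$, moves strictly monotonically until it reaches $S'$ at a time $\le R$, and then stays there. Moreover,
\[
\int_0^R[\W(\gamma)+K(\gamma,\dot\gamma)]\,dt\le|\Theta(S')-\Theta(S)|+\eps+R\,\W(S').
\]
\end{enumerate}
\end{lemma}

Let $I=(-\ms,\ms)$ and $\triangle=\{(a,b)\in I^2:a<b\}$. Let $\mathcal M$ be the set of finite positive measures $\mu$ on $I$ whose absolutely continuous part has a density $w$ bounded below by a positive constant. For $\mu\in\mathcal M$ put
\begin{equation}\label{e.I}
\begin{aligned}
\I(\mu,N)={}&\int_I\W\,d\mu+\int_IK\Big(a,\frac{N_t}{w(a)}\Big)w(a)\,da\\
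&+\frac12\int_{\R^d}J(h)\iint_\triangle\big(|h\cdot N_x|-\mu((a,b])\big)_+\,da\,db\,dh .
\end{aligned}
\end{equation}
This is the energy written in terms of the inverse profile, as in \cite{AB1}, with the kinetic term added.

\begin{lemma}[Profiles]\label{l.profile}
We have $\sigma(N)=\inf_{\mu\in\mathcal M}\I(\mu,N)$. The function $\sigma$ is finite, convex and positively $1$-homogeneous. The infimum that defines $\sigma$ may be restricted to smooth profiles.
\end{lemma}

\subsection{Proofs}\label{s.proofs}

We use the chain rule in the following form. If $u$ is absolutely continuous and $P$ is bounded and Borel, then
\begin{equation}\label{e.chain}
\int_{t_1}^{t_2}P(u)\,\dot u\,dt=\int_{u(t_1)}^{u(t_2)}P(a)\,da .
\end{equation}
Indeed, this holds for continuous $P$ and is preserved under bounded pointwise limits. We also use that $\dot u=0$ a.e.\ on $\{|u|=1\}$.

\subsubsection{Proof of Proposition~\ref{p.decomp}}
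Let $|S|<1$ and $V=a_-\frac{1-S}2-a_+\frac{1+S}2$. Apply $a(\log a-1)\ge ta-e^t$ with $a=a_\pm$ and $t=\mp\eta$ to get
\[
\beta L(S,a_\pm)\ge\eta V-(\cosh\eta-S\sinh\eta).
\]
Take $\eta=\frac12\Phi'(S)+\beta P$. Since $\tanh(\frac12\Phi'(S))=S$, the bracket equals $\rho\cosh\beta P$. Maximizing over $P$ gives
\begin{equation}\label{e.L}
L(S,a_\pm)\ge\frac{\Phi'(S)V}{2\beta}-\frac\rho\beta+K(S,V).
\end{equation}
Given $(S,V)$, the maximizing $P$ yields rates $a_\pm=e^{\mp\eta}$. They achieve equality, and their velocity is $\sinh\eta-S\cosh\eta=\rho\sinh\beta P=V$. Almost everywhere on $\{|s|=1\}$ we have $\partial_\tau s=0$, hence $L=0$. So \eqref{e.L} holds there too, with $\Phi'(s)\partial_\tau s$ read as $0$.

Next, $-\rho/\beta-\frac{\hat J}2S^2-\Lambda=\W(S)$, and at each time
\[
-\frac12\int_{\T^d}s\,(J^\lambda*s)\,dz=-\frac{\hat J}2\int_{\T^d}s^2\,dz+\frac14\int_{\T^d}\int_{\R^d}J(h)\big(s(y+\lambda h)-s(y)\big)^2dh\,dz .
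\]
It remains to check that $\int_\Omega\Phi'(s)\partial_\tau s\,dy=\int_{\T^d}[\Phi(s(T))-\Phi(s_0)]\,dz$. If $\C^\lambda<\infty$, the positive part of $\Phi'(s)\partial_\tau s$ is integrable by \eqref{e.L}. The same is true if $\G^\lambda(s)<\infty$, because the choices $P=\pm\Phi'(S)/2\beta$ give $|\Phi'(S)V|\le2\beta K(S,V)+2$. In either case, apply \eqref{e.chain} to $\Phi'$ truncated at $\pm n$, and use monotone convergence on the positive and negative parts. \qed

\subsubsection{Proof of Lemma~\ref{l.layer}}
For $|S|<1$ we have $\cosh\beta p=\frac12(\rho/\kappa+\kappa/\rho)$, so $K^*(S,p(S))=\W(S)$. Therefore
\begin{equation}\label{e.young}
\W(S)+K(S,V)\ge p(S)|V|,
\end{equation}
with equality when $|V|=v(S):=\rho\sinh\beta p=|\rho^2-\kappa^2|/2\kappa$. Part (a) follows from \eqref{e.young} and from \eqref{e.chain} applied to $\min\{p,n\}$, as $n\to\infty$.

For (b), fix a small $\delta>0$ and travel from $S$ to $S'$ with speed $v_\delta=\max\{v,\delta\}$. Precisely, let $R=2/\delta$ and $Y(S)=\int_0^Sda/v_\delta(a)$, and let $Y(\gamma(t;S,S'))$ be the point of $[Y(S)-t,Y(S)+t]$ closest to $Y(S')$. Since $Y$ is bi-Lipschitz, $\gamma$ is Lipschitz.

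While the path moves, its cost per unit length is $(\W+K(\cdot,v_\delta))/v_\delta$. This equals $p$ where $v\ge\delta$. Where $v<\delta$ we have $|\rho-\kappa|\le2v<2\delta$, so it is at most $C\delta$ by \eqref{e.Kbound}. Waiting at $S'$ costs at most $R\,\W(S')$. Take $\delta$ with $2C\delta\le\eps$. \qed

\subsubsection{Proof of Lemma~\ref{l.profile}}
To a profile $q$ associate the measure $\mu(B)=|q^{-1}(B)|$ on $I$. Then $\mu\in\mathcal M$, because $q$ is Lipschitz. Every $\mu\in\mathcal M$ arises in this way: take for $q$ the generalized inverse of the distribution function $a\mapsto\mu((-\ms,a])$, extended by $\pm\ms$. We claim that $\E(q,N)=\I(\mu,N)$.

The potential terms agree by the definition of $\mu$. Wherever $q'(r)>0$, the distribution function has derivative $1/q'(r)$ at $q(r)$, so we may choose $w$ with $w(q)q'=1$ there. Thus $K(q,N_tq')=K(q,N_t/w(q))\,w(q)\,q'$ a.e.\ on $q^{-1}(I)$. The function $K(a,N_t/w)w$ is bounded by \eqref{e.Kbound}, so the kinetic terms agree by \eqref{e.chain}.

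For the nonlocal terms we use the elementary inequality
\begin{equation}\label{e.cake}
(S'-S)^2\ge2\iint_\triangle\big[\one\{S\le a,\ b<S'\}+\one\{S'\le a,\ b<S\}\big]\,da\,db ,
\end{equation}
which is an equality when $S,S'\in[-\ms,\ms]$. For $\theta\ge0$, the set $\{r:q(r)\le a,\ b<q(r+\theta)\}$ is an interval of length $(\theta-\mu((a,b]))_+$. The case $\theta<0$ follows by translation. Taking $\theta=h\cdot N_x$ proves the claim.

Each term of \eqref{e.I} is subadditive and positively $1$-homogeneous in the pair $(\mu,N)$. For the middle term, this follows from $wK(a,N_t/w)=\sup_P\{PN_t-wK^*(a,P)\}$. Hence $\sigma$ is subadditive and positively $1$-homogeneous. It is finite by (A2).

Finally we record a continuity property. Let $q_j$ and $q$ be uniformly Lipschitz profiles, all equal to $\pm\ms$ for $\pm r\ge R$. Then
\begin{equation}\label{e.cont}
q_j\to q,\quad q_j'\to q'\text{ a.e.},\quad N_j\to N\qquad\Longrightarrow\qquad\E(q_j,N_j)\to\E(q,N).
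\end{equation}
This is dominated convergence: the nonlocal integrand is at most $J(h)\one\{|r|\le R+C|h|\}$, which is integrable by (A1) and (A2). In particular, profiles may be mollified. \qed

\section{Main result}

For $\bar s\in BV(\Omega;\{\pm\ms\})$ let $\chi=\one\{\bar s=\ms\}$. We use the following standard facts \cite[Chapter 3]{AFP}.
\begin{itemize}
\item $D\chi=\nu\,\mathcal H^d|_\Sigma$, where $\Sigma$ is the jump set and $\nu$ is the unit normal pointing into $\{\bar s=\ms\}$.
\item Outside a null set of times, $\bar s(\tau)$ converges in $L^1(\T^d)$ to the traces $\bar s(0)$ and $\bar s(T)$ as $\tau\to0$ and $\tau\to T$.
\item The even, $2T$-periodic extension of $\chi$ in time is locally $BV$, and its derivative has no mass on $\{\tau=0\}\cup\{\tau=T\}$.
\end{itemize}
We write $\A(\bar s)=\int_\Sigma\sigma(\nu)\,d\mathcal H^d$. By Theorem~\ref{t.cell}, this is the interfacial term of $\bar V$.

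\begin{theorem}\label{t.main}
Assume \textup{(A1)--(A3)}. Let $s_0:\T^d\to[-1,1]$ be measurable and let $g\in L^1(\T^d)$.
\begin{enumerate}[label=(\roman*)]
\item Let $(s^\lambda,a^\lambda_\pm)$ be a sequence of admissible pairs with bounded cost, $\lambda\to0$. Then a subsequence of $s^\lambda$ converges in $L^1(\Omega)$ to some $\bar s\in BV(\Omega;\{\pm\ms\})$, and along any such subsequence
\[
\liminf_{\lambda\to0}\C^\lambda(s^\lambda,a^\lambda_\pm)\ge\bar V(s_0,g,\bar s).
\]
\item For every $\bar s\in BV(\Omega;\{\pm\ms\})$ there are admissible pairs with $s^\lambda\to\bar s$ in $L^1(\Omega)$ and
\[
\limsup_{\lambda\to0}\C^\lambda(s^\lambda,a^\lambda_\pm)\le\bar V(s_0,g,\bar s).
\]
\end{enumerate}
In particular, sequences of minimizers are precompact in $L^1(\Omega)$, and their cluster points minimize $\bar V(s_0,g,\cdot)$.
\end{theorem}

This contains \cite[Theorem 4.1]{FKP}, which assumes in addition that $|s_0|\le\ms$ and $|g|\le\Phi'(\ms)/2\beta$. The last assertion is the usual consequence of (i) and (ii): by (ii), minimizers have bounded cost, and the upper limit of their costs is at most $\inf\bar V$.

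We prove compactness in Section~\ref{s.compact} and the rearrangement inequality in Section~\ref{s.rearr}. Parts (i) and (ii) follow in Sections~\ref{s.lower} and~\ref{s.upper}.

\subsection{Compactness}\label{s.compact}

As in \cite{AB2}, we compare the field with a truncation of it.

\begin{proposition}\label{p.compact}
A sequence of fields $u^\lambda$ with $\lambda\to0$ and $\sup\G^\lambda(u^\lambda)<\infty$ is precompact in $L^1(\Omega)$. Its cluster points lie in $BV(\Omega;\{\pm\ms\})$.
\end{proposition}

\begin{proof}
Write $u=u^\lambda$. Let $\bar u=\ms$ where $u\ge0$, and $\bar u=-\ms$ elsewhere. The lower bound on $\W$ gives $\|u-\bar u\|_{L^2(\Omega)}^2\le C\lambda$. Put
\[
\omega(h)=\|\bar u(\cdot+\lambda h)-\bar u\|_{L^1(\Omega)}=\frac1{2\ms}\|\bar u(\cdot+\lambda h)-\bar u\|^2_{L^2(\Omega)} .
\]
This function is even and subadditive, and the energy bound gives $\int J\omega\,dh\le C\lambda$.

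Fix $\delta>0$ such that $B=\{J>\delta\}$ has positive measure. Then fix $r>0$ such that $|B\cap(B+h)|\ge|B|/2$ for $|h|\le r$. Averaging $\omega(h)\le\omega(k)+\omega(k-h)$ over $k\in B\cap(B+h)$ gives $\omega(h)\le C\lambda$ for $|h|\le r$. By subadditivity,
\[
\|\bar u(\cdot+h)-\bar u\|_{L^1(\Omega)}\le C(|h|+\lambda)\qquad\text{for all }h\in\R^d .
\]
In the time direction, \eqref{e.time} gives $\int_0^{T-t}\|\Theta(u(\tau+t))-\Theta(u(\tau))\|\,d\tau\le Ct$. Now $\Theta(u)-\Theta(\bar u)\to0$ in $L^1(\Omega)$, and $\Theta(\bar u)$ is a fixed positive multiple of $\bar u$. Hence, uniformly in $t$,
\[
\int_0^{T-t}\|\bar u(\tau+t)-\bar u(\tau)\|\,d\tau\le Ct+o(1).
\]
By the Riesz--Kolmogorov criterion the sequence $\bar u$ is precompact, and so is $u$. Any limit takes values in $\{\pm\ms\}$ and has difference quotients bounded in $L^1$, so it belongs to $BV(\Omega)$.
\end{proof}

\subsection{The rearrangement lemma}\label{s.rearr}

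The following lemma is the main step. It assumes nothing about the shape of the interface or about boundary values.

\begin{lemma}\label{l.rearr}
Let $U$ be the product of an open time interval with $\R^d$, and let $u^\lambda:U\to[-1,1]$ satisfy $\partial_\tau u^\lambda\in L^1_{loc}(U)$. Suppose that $u^\lambda\to\bar s=\ms(2\chi-1)$ in $L^1_{loc}(U)$, where $\chi$ is an indicator function. Then for every nonnegative $\varphi\in C^1_c(U)$,
\[
\liminf_{\lambda\to0}\int\varphi\,e^\lambda[u^\lambda]\,dy\ge\sigma(N),\qquad\text{where }N=-\int\chi\,\nabla\varphi\,dy .
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ and write $u=u^\lambda$. Define $\mu=\mu^\lambda\in\mathcal M$ by
\[
\mu(B)=\frac1\lambda\int\varphi\,\one\{u\in B\}\,dy+\eps|B|,\qquad B\subset I .
\]
Its density satisfies $w\ge\eps$. We compare the three terms of the energy with the three terms of $\I(\mu,N)$. Below, $o(1)$ refers to $\lambda\to0$ with $\eps$ fixed.

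\medskip
\noindent\textbf{Step 1: the potential term.} By the definition of $\mu$,
\[
\frac1\lambda\int\varphi\,\W(u)\,dy\ge\int_I\W\,d\mu-\eps\int_I\W\,da .
\]

\noindent\textbf{Step 2: the kinetic term.} Let $Z$ be a Borel set of Lebesgue measure zero that carries the singular part of $\mu$. For $a\in I\setminus Z$, let $P(a)$ be the maximizer in the definition of $K(a,N_t/w(a))$. Set $P=0$ elsewhere. Then $|P|\le|N_t|/(\beta\kappa\eps)$, a bound independent of $\lambda$.

Put $\Pi(S)=\int_{-\ms}^SP\,da$. From $K(u,V)\ge P(u)V-K^*(u,P(u))$ and \eqref{e.chain},
\[
\frac1\lambda\int\varphi\,K(u,\lambda\partial_\tau u)\,dy\ge-\int\Pi(u)\,\partial_\tau\varphi\,dy-\int_IK^*(a,P)\,w\,da .
\]
The functions $\Pi$ are uniformly Lipschitz, and $\Pi(\bar s)=\chi\int_IP\,da$. So the first term on the right is $N_t\int_IP\,da+o(1)$. By the choice of $P$, the right side therefore equals
\[
\int_IK(a,N_t/w)\,w\,da+o(1).
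\]

\noindent\textbf{Step 3: the nonlocal term.} For $a\in I$ let $\chi_a=\one\{u>a\}$, and set
\[
D_a(h)=\int\varphi(y)\,\frac{\chi_a(y+\lambda h)-\chi_a(y)}\lambda\,dy=\int\chi_a(y)\,\frac{\varphi(y-\lambda h)-\varphi(y)}\lambda\,dy .
\]
Since $\chi_a\to\chi$ in $L^1_{loc}$, we have $D_a(h)\to h\cdot N_x$ for each $a$ and $h$. Also $|D_a(h)|\le|h|\,\|\nabla\varphi\|_{L^1}$.

Let a prime denote evaluation at $y+\lambda h$. For $a<b$ we have the pointwise inequalities
\begin{align*}
\one\{u\le a,\ b<u'\}&\ge\chi_b'-\chi_a=(\chi_b'-\chi_b)-\one\{a<u\le b\},\\
\one\{u'\le a,\ b<u\}&\ge\chi_b-\chi_a'=-(\chi_a'-\chi_a)-\one\{a<u\le b\}.
\end{align*}
Integrate them against $\varphi/\lambda$. The left sides are nonnegative, so we may take positive parts after integrating. Together with \eqref{e.cake}, this gives
\[
\frac1{4\lambda}\int\varphi\,(u'-u)^2dy\ge\frac12\iint_\triangle\Big[\big(D_b(h)-\mu((a,b])\big)_++\big(-D_a(h)-\mu((a,b])\big)_+\Big]da\,db .
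\]
The bracket is at least
\[
\big(|h\cdot N_x|-\mu((a,b])\big)_+-|D_a(h)-h\cdot N_x|-|D_b(h)-h\cdot N_x| .
\]
Now integrate against $J(h)\,dh$. The first term produces the last term of \eqref{e.I}. The other two contribute $o(1)$, by (A2) and dominated convergence.

\medskip
Adding the three estimates and using Lemma~\ref{l.profile}, we obtain
\[
\int\varphi\,e^\lambda[u]\,dy\ge\I(\mu,N)-C\eps-o(1)\ge\sigma(N)-C\eps-o(1),
\]
where $C=\int_I\W\,da$. Let $\lambda\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cell}]
For a smooth profile $q$, the function $q(y\cdot\nu)$ is a competitor for $\bar L(\nu)$ with cost $\E(q,\nu)$. Hence $\bar L(\nu)\le\sigma(\nu)$.

Conversely, let $s$ be a competitor with finite cost $E$ and period lattice $Z_\square$. Then $u^\lambda=s(\cdot/\lambda)$ converges in $L^1_{loc}$ to $\ms\operatorname{sgn}(y\cdot\nu)$. Take $0\le\varphi\in C^1_c(\R^{1+d})$ with $\int_{\nu^\perp}\varphi\,d\mathcal H^d=1$, so that $N=\nu$ in Lemma~\ref{l.rearr}. By scaling and periodicity,
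\[
\int\varphi\,e^\lambda[u^\lambda]\,dy=\int_{\square+\R\nu}e^1[s](y)\ \lambda^d\sum_{k\in Z_\square}\varphi(\lambda y+\lambda k)\,dy .
\]
The Riemann sums are uniformly bounded and converge to $|\square|^{-1}$ for each $y$. So the right side tends to $E$, and the lemma gives $E\ge\sigma(\nu)$.

For ``$\ge$'' in \eqref{e.init} and \eqref{e.end}, discard the nonlocal term and apply Lemma~\ref{l.layer}(a) on each line $z=\text{const}$. For ``$\le$'', let $|S|<1$ and consider the path $\gamma(\cdot\,;S,\bar S)$ of Lemma~\ref{l.layer}(b). Extend it by constants, delay it by a short time $\delta$, and mollify it at a scale below $\delta$. This gives a spatially constant competitor for $V^{init}$, whose energy tends to that of $\gamma$ as $\delta\to0$. Since $\W(\bar S)=0$ and $\eps$ is arbitrary, \eqref{e.init} follows. The time reversals of these competitors give \eqref{e.end}, because the expression to be minimized there is continuous on $[-1,1]$.
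\end{proof}

\begin{remark}
The proof of $E\ge\sigma(\nu)$ applies equally to $s=q(y\cdot\nu)$, where $q$ is any $C^1$ function with values in $[-1,1]$ and limits $\pm\ms$ at $\pm\infty$. So $\bar L(\nu)$ is also the infimum of $\E(q,\nu)$ over this larger class, which is the form conjectured in \cite{FKP}.
\end{remark}

\subsection{Proof of (i) by lower semicontinuity}\label{s.lower}

We allow the boundary values to be read slightly inside the time interval. This costs nothing, and will be used in the proof of (ii).

\begin{proposition}\label{p.lower}
Suppose that fields $u^\lambda$ converge in $L^1(\Omega)$ to $\bar s\in BV(\Omega;\{\pm\ms\})$, and that $0\le t_\lambda\to0$. Then
\[
\liminf_{\lambda\to0}\Big\{\G^\lambda(u^\lambda)-\|\Theta(u^\lambda(t_\lambda))-\Theta(\bar s(0))\|-\|\Theta(u^\lambda(T-t_\lambda))-\Theta(\bar s(T))\|\Big\}\ge\A(\bar s).
\]
\end{proposition}

\begin{proof}
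Pass to a subsequence that realizes the lower limit, which we may assume is finite. After a further extraction, the measures $e^\lambda[u^\lambda]\,dy$ converge weakly to a measure $m$ on $\Omega$, and $u^\lambda(\tau)\to\bar s(\tau)$ in $L^1(\T^d)$ for a.e.\ $\tau$.

Being sublinear, $\sigma$ has the form $\sigma(N)=\sup_j\xi_j\cdot N$ for countably many vectors $\xi_j$. Lemma~\ref{l.rearr}, applied to the periodic extensions, gives
\[
\int\varphi\,dm\ge\xi_j\cdot\int_\Sigma\varphi\,\nu\,d\mathcal H^d\qquad\text{for all $j$ and all $0\le\varphi\in C^1_c$.}
\]
So the density of $m$ with respect to $\mathcal H^d|_\Sigma$ is at least $\xi_j\cdot\nu$ for every $j$, and hence at least $\sigma(\nu)$. It follows that
\[
\liminf_{\lambda\to0}\G^\lambda(u^\lambda;\delta,T-\delta)\ge\int_{\Sigma\cap\{\delta<\tau<T-\delta\}}\sigma(\nu)\,d\mathcal H^d .
\]
For a.e.\ small $\delta$, \eqref{e.time} and the triangle inequality give
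\[
\G^\lambda(u^\lambda;t_\lambda,\delta)\ge\|\Theta(u^\lambda(t_\lambda))-\Theta(\bar s(0))\|-\|\Theta(\bar s(\delta))-\Theta(\bar s(0))\|-o(1).
\]
The same estimate holds near $\tau=T$. Add the three inequalities and let $\delta\to0$ outside a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(i)]
By \eqref{e.decomp}, bounded cost implies that $\G^\lambda(s^\lambda)$ is bounded. Proposition~\ref{p.compact} provides the subsequence. Now \eqref{e.decomp} and Proposition~\ref{p.lower}, with $t_\lambda=0$, give
\begin{align*}
\C^\lambda(s^\lambda,a_\pm^\lambda)\ge{}&\A(\bar s)+\int_{\T^d}\Big[|\Theta(s_0)-\Theta(\bar s(0))|-\frac{\Phi(s_0)}{2\beta}\Big]dz\\
&+\int_{\T^d}\Big[|\Theta(s^\lambda(T))-\Theta(\bar s(T))|+g\,s^\lambda(T)+\frac{\Phi(s^\lambda(T))}{2\beta}\Big]dz-o(1).
\end{align*}
By \eqref{e.init} and \eqref{e.end}, the right side is at least $\bar V(s_0,g,\bar s)-o(1)$.
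\end{proof}

\subsection{Proof of (ii) by averaging over levels}\label{s.upper}

We first ignore the data $s_0$ and $g$.

\begin{proposition}\label{p.upper}
For every $\bar s\in BV(\Omega;\{\pm\ms\})$ there are smooth $u^\lambda:\overline\Omega\to[-\ms,\ms]$ such that $u^\lambda\to\bar s$ in $L^1(\Omega)$ and $\limsup_{\lambda\to0}\G^\lambda(u^\lambda)\le\A(\bar s)$.
\end{proposition}

\begin{proof}
Fix $\eps>0$.

\medskip
\noindent\textbf{Step 1: a smooth phase function.} Extend $\chi$ evenly and periodically in time, and let $f$ be its mollification at scale $\delta$. Then $0\le f\le1$. Since $\sigma$ is sublinear, Jensen's inequality bounds $\int_\Omega\sigma(\nabla f)\,dy$ by the integral of $\sigma(\nu)\,d|D\chi|$ over $(-\delta,T+\delta)\times\T^d$. So for small $\delta$,
\begin{equation}\label{e.f}
\|f-\chi\|_{L^1(\Omega)}\le\eps^2,\qquad\int_\Omega\sigma(\nabla f)\,dy\le\A(\bar s)+\eps .
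\end{equation}

\noindent\textbf{Step 2: a smooth choice of profiles.} The range of $\nabla f$ is compact. The function $\sigma$ is continuous, and so is $\E(q,\cdot)$ for each $q$, by \eqref{e.cont}. Hence there are smooth profiles $q_1,\dots,q_n$ and a Borel partition $B_1,\dots,B_n$ of $\R\times\T^d$ such that
\[
\E(q_i,\nabla f)\le\sigma(\nabla f)+\frac{\eps}{2|\Omega|}\quad\text{on }B_i .
\]
Mollify the functions $\one_{B_i}$ to obtain a smooth partition of unity $\zeta_i$, and put $Q(y,r)=\sum_i\zeta_i(y)q_i(r)$. Each $Q(y,\cdot)$ is a profile, and there is an $R$ such that $Q(y,r)=\pm\ms$ for $\pm r\ge R$. By \eqref{e.cont} and bounded convergence, a fine enough mollification gives
\begin{equation}\label{e.Q}
\int_\Omega\E\big(Q(y,\cdot),\nabla f(y)\big)\,dy\le\int_\Omega\sigma(\nabla f)\,dy+\eps .
\end{equation}

\noindent\textbf{Step 3: averaging.} For $c\in(0,1)$ define
\[
u_c^\lambda(y)=Q\Big(y,\frac{f(y)-c}\lambda\Big).
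\]
For fixed $y$, substitute $r=(f(y)-c)/\lambda$ and enlarge the range of $r$ to $\R$. This gives
\begin{align*}
\int_0^1\G^\lambda(u^\lambda_c)\,dc\le\int_\Omega\int_\R\Big[&\W(Q)+K\big(Q,\ \partial_\tau f\,\partial_rQ+\lambda\partial_\tau Q\big)\\
&+\frac14\int_{\R^d}J(h)\Big(Q\Big(y+\lambda h,\ r+\frac{f(y+\lambda h)-f(y)}\lambda\Big)-Q\Big)^2dh\Big]dr\,dy ,
\end{align*}
where $Q$ without arguments means $Q(y,r)$. The local terms are bounded and vanish for $|r|>R$. The squared difference is bounded and vanishes for $|r|>R+\|\nabla f\|_\infty|h|$. By (A2) and dominated convergence, the right side tends to the left side of \eqref{e.Q}.

Moreover, $u_c^\lambda(y)\to\ms\operatorname{sgn}(f(y)-c)$ whenever $c\ne f(y)$. Therefore
\[
\int_0^1\|u^\lambda_c-\bar s\|_{L^1(\Omega)}\,dc\longrightarrow2\ms\,\|f-\chi\|_{L^1(\Omega)}\le2\eps^2 .
\]
Combine these two limits with \eqref{e.f} and \eqref{e.Q}. For every small $\lambda$ we find a level $c$ such that
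\[
\G^\lambda(u_c^\lambda)+\eps^{-1}\|u_c^\lambda-\bar s\|_{L^1(\Omega)}\le\A(\bar s)+5\eps .
\]
A diagonal argument as $\eps\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(ii)]
Take $u^\lambda$ from Proposition~\ref{p.upper}. Fix $\eps>0$, and take $R$ and $\gamma$ from Lemma~\ref{l.layer}(b). Put
\[
b_0^\lambda=u^\lambda(R\lambda),\qquad b_T^\lambda=u^\lambda(T-R\lambda).
\]
Since $\limsup\G^\lambda(u^\lambda)\le\A(\bar s)$, both norms in Proposition~\ref{p.lower}, with $t_\lambda=R\lambda$, must tend to zero. As $\Theta$ has a continuous inverse,
\begin{equation}\label{e.traces}
b_0^\lambda\to\bar s(0)\quad\text{and}\quad b_T^\lambda\to\bar s(T)\qquad\text{in }L^1(\T^d).
\end{equation}

Let $s_T(z)$ be the smallest minimizer in \eqref{e.end} for the data $(\bar s(T,z),g(z))$. This minimizer is monotone in $g$ for each $\bar S$, so $s_T$ is measurable. Define
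\[
s^\lambda(\tau,z)=
\begin{cases}
\gamma\big(\tau/\lambda;\,s_0(z),b_0^\lambda(z)\big),&0\le\tau\le R\lambda,\\
u^\lambda(\tau,z),&R\lambda\le\tau\le T-R\lambda,\\
\gamma\big((T-\tau)/\lambda;\,s_T(z),b_T^\lambda(z)\big),&T-R\lambda\le\tau\le T .
\end{cases}
\]
This field is Lipschitz in time and satisfies $|s^\lambda|<1$ for $0<\tau<T$. It has $s^\lambda(0)=s_0$ and $s^\lambda(T)=s_T$, and it converges to $\bar s$ in $L^1(\Omega)$.

Consider the initial layer in the variable $t=\tau/\lambda\in(0,R)$. By Lemma~\ref{l.layer}(b) and \eqref{e.traces}, its local energy is at most
\[
\|\Theta(b_0^\lambda)-\Theta(s_0)\|+\eps+R\,\|\W(b_0^\lambda)\|=\|\Theta(\bar s(0))-\Theta(s_0)\|+\eps+o(1).
\]
With $\gamma^\lambda_t=\gamma(t;s_0,b_0^\lambda)$, its nonlocal energy is
\[
\frac14\int_0^R\int_{\R^d}J(h)\,\|\gamma_t^\lambda(\cdot+\lambda h)-\gamma_t^\lambda\|_{L^2(\T^d)}^2\,dh\,dt .
\]
For each $t$, the functions $\gamma_t^\lambda$ converge in $L^2(\T^d)$, by \eqref{e.traces}. So this integral tends to zero, by continuity of translations and dominated convergence.

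The terminal layer is estimated in the same way, since $K$ is even in $V$. The energy is additive over time intervals, and therefore
\[
\limsup_{\lambda\to0}\G^\lambda(s^\lambda)\le\A(\bar s)+\|\Theta(s_0)-\Theta(\bar s(0))\|+\|\Theta(s_T)-\Theta(\bar s(T))\|+2\eps .
\]
Choose rates $a_\pm^\lambda$ that give equality in \eqref{e.decomp}. By \eqref{e.init}, \eqref{e.end} and the choice of $s_T$,
\[
\limsup_{\lambda\to0}\C^\lambda(s^\lambda,a^\lambda_\pm)\le\bar V(s_0,g,\bar s)+2\eps .
\]
A diagonal argument as $\eps\to0$ completes the proof.
\end{proof}

\end{document}
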